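\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{as}[theo]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\D}{\mathcal{E}}
\newcommand{\Ca}{\mathcal{C}}

\begin{document}

\begin{center}
{\Large\bf The Critical Force for the Coulomb Chain\\[1mm]
with Any Range of Interaction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study $N+1$ charges on an interval at positive temperature. Each charge repels its $K$ neighbours on either side with potential $\beta/x$, and a constant force $F$ pushes the charges to one end. A phase transition in $F$ was known only for $K=1$. We prove it for every $K\le N$, including the gas in which all pairs interact, and show that the critical force is asymptotically $4\beta N(1+\frac12+\dots+\frac1K)$. For all $K$ and $F$ we find the order of the mean and the variance of every spacing, with exact asymptotics in the bulk. We also find the width of the critical window and prove a central limit theorem. For $K=1$ we obtain exact asymptotics for every spacing and every force.
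\end{abstract}

\section{Introduction}

The Coulomb chain consists of equal charges which lie on an interval and repel each other with the three-dimensional potential $1/x$. Malyshev \cite{M} considered its ground states when only nearest neighbours interact. He found a critical external force, of order $N$, above which a part of the interval is empty. Positive temperature was treated by Malyshev and Zamyatin \cite{MZ} without force, and by Turova \cite{T} with force. The main theorem of \cite{T} distinguishes five phases. It gives the means and the variances of the spacings below the critical force. At and above this force it gives estimates for the means and upper bounds for the variances.

Less is known when the range $K$ of the interaction exceeds one, since the spacings are then no longer independent variables conditioned on their sum. For $K=2$ and no force, the covariances were computed in \cite{T3}. Decay of correlations and a central limit theorem for a chain of free length were proved in \cite{T2} and \cite{E}. The case of a constant force is left for future work in \cite{T3}. When all pairs interact, $1/x$ is the borderline between the short-range and the long-range Riesz potentials (see \cite{Le}, and \cite{Du} for the ground state in a harmonic trap). The results of Boursier \cite{B} on circular Riesz gases do not include this case.

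Here we treat all ranges $1\le K\le N$ and all forces $F\ge0$ together. For $K=1$ we replace the bounds of \cite{T} by asymptotic equalities. For $K\ge2$ we establish the phase transition, and we show that as $K$ grows, fractional powers of $\log K$ appear at the edge of the occupied region.

Instead of the local limit theorem used in \cite{MZ} and \cite{T}, we use convexity. The main observation is that the pressure created by any block of consecutive charges is concave along the block. This gives a Harnack inequality for the ground state, which we refine with Moser's logarithmic test function \cite{Mo}. (A maximum principle for equilibrium spacings appears in \cite{GK}.) We then pass to positive temperature by the inequalities of Brascamp--Lieb and Cram\'er--Rao. Convexity in the spacings is also a basic tool in \cite{B}.

\section{Model}

Let $0=Y_0<Y_1<\dots<Y_N=1$ have density proportional to $e^{-U}$, where
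\[
U=\sum_{0<j-i\le K}\frac{\beta}{y_j-y_i}+F\sum_{k=1}^N y_k .
\]
\begin{as}\label{A}
The parameter $\beta>0$ is fixed. The range $K=K(N)\in\{1,\dots,N\}$ and the force $F=F(N)\ge0$ are arbitrary.
\end{as}

As in \cite{T}, we number the spacings from the end which the force tends to empty: $X_k=Y_{N-k+1}-Y_{N-k}$. For $K=1$ our $\E X_k$ is the quantity $\E\{X_k\mid\sum_iX_i=1\}$ of \cite{T}.

All intervals of indices are intervals of integers in $[1,N]$. \emph{The letter $I$ always denotes an interval with $1\le|I|\le K$ elements.} For a vector $x$ and any interval $J$ we put $x_J=\sum_{k\in J}x_k$. On the simplex $\{x_k>0,\ \sum_kx_k=1\}$ the energy is
\[
U(x)=\beta\sum_I\frac1{x_I}+F\sum_{k=1}^Nkx_k .
\]
It is strictly convex and tends to infinity at the boundary. Its minimizer $g=(g_1,\dots,g_N)$ is the ground state. The Hessian at $g$ is $2\beta\D$, where $\D(v)=\sum_Iv_I^2/g_I^3$. For $\ell\in\mathbb R^N$ define
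\begin{equation}\label{sig}
\sigma^2(\ell)=\max_{v\in T\setminus\{0\}}\frac{(\ell\cdot v)^2}{2\beta\D(v)},\qquad T=\Big\{v:\sum_kv_k=0\Big\}.
\end{equation}
We write $\sigma_k$ and $\sigma_I$ for $\sigma(\ell)$ when $\ell\cdot x$ is $x_k$ and $x_I$, respectively.

\section{Results}

We write $A\lesssim B$ if $A\le CB$ for all large $N$, and $A\asymp B$ if also $B\lesssim A$. Unless stated otherwise, constants do not depend on $N$, $K$, $F$ or $k$. The relation $A\sim B$ means $A/B\to1$ as $N\to\infty$, and $k$ may depend on $N$. Put
\[
h_m=\sum_{1\le r\le\min(m,K)}\frac1r,\qquad h=h_K,\qquad \theta_k=\Big(\frac{h_k}{h}\Big)^{1/4},\qquad n_k=\min(k,N+1-k),
\]
\[
F_{cr}=4\beta hN,\qquad\varphi=\frac F{F_{cr}},\qquad\lambda=\beta hN^2(1-\varphi)_+^2,\qquad
\mu_k=\sqrt{\frac{\beta h_{n_k}}{\lambda+kF\theta_k}},
\]
\[
\kappa_K=\frac1{2\pi}\int_{-\pi}^{\pi}\Big(\sum_{r=1}^K\frac{\sin^2(rx/2)}{r^3\sin^2(x/2)}\Big)^{-1}dx .
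\]

\begin{theo}\label{T1}
Let Assumption \ref{A} hold and fix $0<\delta<1/2$. For every force,
\begin{equation}\label{R1}
\Var X_k\asymp(\E X_{\max(k,2)})^3\quad(k\ge1),\qquad
(\E X_k)^2\asymp\frac{\beta h_{n_k}}{\beta(\E X_1)^{-2}+kF\theta_k}\quad(k\ge2),
\end{equation}
\begin{equation}\label{R2}
\Var X_k\sim\frac{\kappa_K}{2\beta}(\E X_k)^3\ \text{ if }n_k\to\infty,\qquad
\E X_k\sim\mu_k\ \text{ if }n_k\ge\delta N.
\end{equation}

\noindent
(a) If $\varphi\le1-\delta$, then $\E X_k\asymp\mu_k$ for all $k$, and $\E X_k\sim\mu_k$ if $n_k\to\infty$.
\medskip

\noindent
(b) There is $F_*=F_*(N,K,\beta)\sim F_{cr}$ such that, with
\[
b=N^{-1/2}h^{-3/8},\qquad t=(F/F_*-1)/b,
\]
one has for $1/2\le\varphi\le2$
\begin{equation}\label{R3}
\E X_1\asymp b\,\frac{h_{1+|t|}^{1/4}}{1+|t|}\quad(t\le0),\qquad \E X_1\asymp b\,(1+t)\quad(t\ge0).
\end{equation}
If $K$ is fixed, then $F_*=F_{cr}+O(\sqrt N)$, with a constant depending on $K$.
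\medskip

\noindent
(c) If $\varphi\ge1+\delta$, then $1-\E X_1\sim\varphi^{-1/2}$. Moreover, $\E X_k\asymp\mu_k$ for all $k\ge2$, and $\E X_k\sim\mu_k$ if $n_k\to\infty$.
\end{theo}

With nearest neighbours the constants can be found everywhere. Let $\zeta(s,\nu)$ be the Hurwitz zeta function and $\zeta(s)=\zeta(s,1)$.

\begin{theo}\label{T2}
Let $K=1$. Put $\xi=\sqrt{F/\beta}-2\sqrt N$ and $\rho=N^{-1/2}\log N$. The following hold uniformly in $k$.
\medskip

\noindent
(a) If $\xi\le-1$, then $\mu_k=N^{-1}((1-\varphi)^2+4\varphi k/N)^{-1/2}$ and
\[
\E X_k=\mu_k(1+O(\xi^{-2})),\qquad\Var X_k=\frac{\mu_k^3}{2\beta}(1+O(\xi^{-2})).
\]
(b) If $\xi$ stays bounded and $\nu>0$ is the solution of $\zeta(\frac12,\nu)=\xi$, then
\[
\E X_k=\frac{1+O(\rho)}{\sqrt{4N(\nu+k-1)}},\qquad
\Var X_k=\frac{(\E X_k)^3}{2\beta}\Big(1-\frac{(\nu+k-1)^{-3/2}}{\zeta(\frac32,\nu)}\Big)(1+O(\rho)).
\]
(c) If $\xi\ge1$ and $\rho'=\rho+\xi^{-2}$, then
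\[
\E X_1=1-\sqrt{\frac\beta F}\Big(2\sqrt N+\zeta(\tfrac12)+O(\rho')\Big),\qquad
\Var X_1=\frac{\zeta(\frac32)\sqrt\beta}{2F^{3/2}}(1+O(\rho')),
\]
and for $k\ge2$
\[
\E X_k=\sqrt{\frac\beta{(k-1)F}}\,(1+O(\rho')),\qquad
\Var X_k=\frac{\sqrt\beta}{2((k-1)F)^{3/2}}(1+O(\rho')).
\]
\end{theo}

Both theorems rely on the following Gaussian approximation.

\begin{theo}\label{T3}
Under Assumption \ref{A}, uniformly in $\ell$ with $\sigma(\ell)>0$,
\[
|\E\,\ell\cdot X-\ell\cdot g|\lesssim\sigma(\ell),\qquad\Var(\ell\cdot X)=\sigma^2(\ell)(1+O(N^{-1/4})),
\]
and $(\ell\cdot X-\E\,\ell\cdot X)/\sigma(\ell)$ converges in distribution to the standard normal law. Furthermore, $\E X_k=g_k(1+O(N^{-1/4}))$ for all $k$.
\end{theo}

We comment on the phases in order of increasing force. Comparisons with \cite{T} refer to Theorem 3.1 of its arXiv version.

1. Below the critical force the bulk spacings are of order $N^{-1}$ and their variances are of order $N^{-3}$. The constant $\kappa_2=\sqrt{2/3}$ agrees with the result of \cite{T3} for equal charges and $F=0$. For $K=1$ and $\varphi\le1-\delta$ the relative error in Theorem \ref{T2} is $O(1/N)$, against $O(N^{-1/2}\log N)$ in \cite{T}. (The constant $a_k$ printed there should be inverted.)

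2. The transition takes place in a window of width $\sqrt N\,h^{5/8}$. When all pairs interact, $F_{cr}\sim4\beta N\log N$ and the width is of order $\sqrt N(\log N)^{5/8}$. For $K=1$, \cite{T} considers the single point $\xi=0$ of the window, and bounds the variances there by $O(N^{-3/2})$.

3. Above the critical force the charges occupy a fraction $\varphi^{-1/2}$ of the interval. For $K=1$ and $F=F_0N$ with $F_0>4\beta$, the variance of the empty part is of exact order $N^{-3/2}$; the bound in \cite{T} is $O(N^{-3/4})$. For $K=N$ we have $\Var X_1\asymp F^{-3/2}(\log N)^{3/8}$, and
\[
\E X_k\sim\sqrt{\frac\beta{kF}}\,(\log N)^{1/8}(\log k)^{3/8}\qquad(k\to\infty,\ k\le N/2).
\]

For $K\ge2$ we obtain only orders of magnitude when $n_k$ is bounded, and for $k=o(N)$ when $\varphi\to1$. For unbounded $K$ we locate $F_*$ only to the leading order.

\section{Proofs}

\subsection*{Pressure in the ground state.}

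Put $f=F/\beta$, $a=g_1^{-2}$, $z_0=0$ and $z_j=g_1+\dots+g_j$. For any interval $J$ and $k\in J$ define the pressure
\[
p_k^J=\sum_{I:\ k\in I\subset J}g_I^{-2},\qquad p_k=p_k^{[1,N]} .
\]
The condition for the minimum of $U$ is
\begin{equation}\label{eq}
p_k=p_1+(k-1)f,
\end{equation}
or, equivalently,
\begin{equation}\label{force}
\sum_{j:\ 0<|j-i|\le K}\frac{\mathrm{sgn}(j-i)}{(z_j-z_i)^2}=f,\qquad0<i<N,
\end{equation}
where $0\le j\le N$. Since $p_1=\sum_{1\le j\le K}z_j^{-2}$, the equation with $i=1$ gives
\begin{equation}\label{p1}
a\le p_1\le\min(2a+f,\,Na).
\end{equation}

\begin{lem}\label{L1}
For any interval $J$ the function $k\mapsto p_k^J$ is concave on $J$. It is non-decreasing if $N\in J$. Moreover,
\begin{equation}\label{vir}
g_J^2\max_{k\in J}p_k^J\ge|J|^2h_{|J|}/8 .
\end{equation}
\end{lem}

\noindent{\bf Proof.}
Let $J=[i_0,i_1]$ and $i_0\le i<i_1$. By (\ref{force}),
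\begin{equation}\label{incr}
p^J_{i+1}-p^J_i=f-\sum_{i_1<j\le\min(i+K,N)}(z_j-z_i)^{-2}+\sum_{\max(i-K,0)\le j<i_0-1}(z_i-z_j)^{-2}.
\end{equation}
The first sum is non-decreasing in $i$, and it is empty if $i_1=N$. The second is non-increasing. This proves the first two claims.

Next, $\sum_{k\in J}g_kp_k^J=\sum_{I\subset J}g_I^{-1}$. Let $n=|J|$ and $r\le\min(K,\lceil n/2\rceil)$. At least $n/2$ intervals $I\subset J$ have $|I|=r$, and the sum of their $g_I$ is at most $rg_J$. So they contribute at least $n^2/(4rg_J)$. Summing over $r$ gives (\ref{vir}). \hfill$\Box$
\medskip

For a given $k$ let $J_m=[k-m,k+m]\cap[1,N]$ and $q_k(m)=p_k^{J_m}$. Note that $q_k(m)=p_k$ for $m\ge K$.

\begin{lem}\label{L2}
There is an absolute constant $\gamma\ge1$ such that for $k\ge2$, $l\ne k$, $m'\ge m\ge1$ and $R\ge1$
\begin{equation}\label{grow}
q_k(m')\le q_k(m)\exp\Big(C\,\frac{1+\log(m'/m)}{\log2m}\Big),
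\end{equation}
\begin{equation}\label{har}
g_l\gtrsim g_k\min(1,\sqrt{k/l})\,h_{|l-k|}^{-\gamma},
\end{equation}
\begin{equation}\label{tail}
\sum_{I\ni k,\ |I|\ge R}g_I^{-3}\lesssim R^{-1/3}g_k^{-3}.
\end{equation}
\end{lem}

\noindent{\bf Proof.}
The function $p^{J_m}$ is positive and concave, and $J_m$ contains $\min(m,k-1)$ indices to the left of $k$. On the right it either contains $m$ indices, or contains $N$, in which case $p^{J_m}$ is non-decreasing. Hence for $l\in J_m$
\begin{equation}\label{conc}
p_l^{J_m}\le2(1+m/k)\,q_k(m)\quad(l>k),\qquad p_l^{J_m}\le2q_k(m)\quad(l\le k).
\end{equation}
An interval $I$ counted in $q_k(2m)-q_k(m)$ exists only if $m<K$, and it contains $[k,k+m]$ or $[k-m,k]$. Applying (\ref{vir}) to this block, and then (\ref{conc}), we get
\[
g_I^{-2}\lesssim\frac{(1+m/k)\,q_k(m)}{m^2\log2m}.
\]
There are at most $(2m+1)\min(k,2m+1)\lesssim m^2/(1+m/k)$ such intervals. Thus
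\[
q_k(2m)\le q_k(m)(1+C/\log2m),
\]
and iteration gives (\ref{grow}). Starting from $q_k(1)\le4g_k^{-2}$ and stopping at $K$, we also get $q_k(m)\lesssim h_m^{2\gamma}g_k^{-2}$ for some $\gamma\geq 1$. Since $g_l^{-2}\le p_l^{J_m}$ for $m=|l-k|$, (\ref{conc}) yields (\ref{har}).

At most $\min(r,k)$ intervals of length $r$ contain $k$. By (\ref{har}) each has $g_I\gtrsim rg_k(1+r/k)^{-1/2}h_r^{-\gamma}$. Together they contribute $O(r^{-3/2}h_r^{3\gamma}g_k^{-3})$, which gives (\ref{tail}). \hfill$\Box$
\medskip

We now show that the spacings are locally almost equal. Write $\varepsilon_n=\log\log n/\log n$.

\begin{lem}\label{L3}
Fix $A\ge3\gamma+4$, and let $n=n_k$ be large enough. Put $m=\lfloor n(\log n)^{-A}\rfloor$ and $M=\lceil n(\log n)^A\rceil$. Then
\begin{equation}\label{cac}
\sum_{i:\ |i-k|\le n/4-1}\big(g_i^{-3/2}-g_{i+1}^{-3/2}\big)^2\lesssim\frac{h_n^{3\gamma+1}}{n\,g_k^3},
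\end{equation}
\begin{equation}\label{flat}
g_l=g_k(1+O(1/\log n))\qquad\text{for }|l-k|\le m,
\end{equation}
\begin{equation}\label{loc}
g_k^2\,p_k^J=h_n(1+O(\varepsilon_n))\qquad\text{for }J_m\subset J\subset J_M.
\end{equation}
If $n\to\infty$, and either $K\le M$ or $p_N/p_k$ is bounded, then
\begin{equation}\label{loc2}
g_k^2\,p_k\sim h_n.
\end{equation}
\end{lem}

\noindent{\bf Proof.}
Let $\psi\ge0$ vanish outside $[2,N-1]$. Since $p$ is affine,
\[
0=\sum_kp_k(2\psi_k-\psi_{k-1}-\psi_{k+1})=\sum_{I=[i,j]}g_I^{-2}\big((\psi_i-\psi_{j+1})+(\psi_j-\psi_{i-1})\big).
\]
The first bracket is non-negative when $j=N$, and the second when $i=1$. Drop these terms, and pair the first bracket for $[i,j-1]$ with the second for $[i+1,j]$. With $G=g_{[i,j-1]}$ and $G'=g_{[i+1,j]}$, so that $G-G'=g_i-g_j$, we obtain
\[
\sum_{0<j-i\le K}w_{ij}(g_i-g_j)(\psi_i-\psi_j)\ge0,\qquad w_{ij}=\frac{G+G'}{(GG')^2}\le G^{-3}+G'^{-3}.
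\]
Take $\psi_i=\eta_i^2/g_i$, where $\eta_i=1$ for $|i-k|\le n/4$, $\eta_i=0$ for $|i-k|\ge n/2$, and $\eta$ is linear in between. Then
\[
(g_i-g_j)(\psi_i-\psi_j)=(\eta_i-\eta_j)^2-\big(\eta_i\sqrt{g_j/g_i}-\eta_j\sqrt{g_i/g_j}\big)^2 .
\]
If $j=i+1$ and $\eta_i=\eta_j=1$, the last square multiplied by $w_{ij}$ equals
\[
(g_i+g_j)(g_i-g_j)^2(g_ig_j)^{-3}\ge\tfrac49\big(g_i^{-3/2}-g_j^{-3/2}\big)^2.
\]
So the left side of (\ref{cac}) is at most $\frac94\sum w_{ij}(\eta_i-\eta_j)^2$. For $j-i=r$ there are $O(n)$ non-zero terms, and in each of them $G,G'\gtrsim rg_k(1+r/n)^{-1/2}h_{n+r}^{-\gamma}$ by (\ref{har}). The sum is therefore at most
\[
Cng_k^{-3}\sum_{r\le K}\min\Big(1,\frac{r^2}{n^2}\Big)\frac{(1+r/n)^{3/2}h_{n+r}^{3\gamma}}{r^3}\lesssim\frac{h_n^{3\gamma+1}}{ng_k^3}.
\]
This proves (\ref{cac}), and (\ref{flat}) follows by the Cauchy--Schwarz inequality.

By (\ref{flat}),
\[
g_k^2q_k(m)=(1+O(1/\log n))\sum_{k\in I\subset J_m}|I|^{-2}.
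\]
The sum equals $h_n$ if $K\le m+1$. Otherwise it is $\log m+O(1)=h_n(1+O(\varepsilon_n))$. By (\ref{grow}), $q_k(M)=q_k(m)(1+O(\varepsilon_n))$, and (\ref{loc}) follows.

If $K\le M$, then $p_k=q_k(M)$. In general, at most $n$ intervals of a given length contain $k$, and $g_I^{-2}\le p_N|I|^{-2}$. Hence $p_k-q_k(M)\le np_N/M$. This proves (\ref{loc2}). \hfill$\Box$

\subsection*{Profile of the ground state.}

When $K$ is much larger than $k$, distant charges may carry a large part of $p_k$, and (\ref{loc2}) can fail. The next lemma accounts for them.

\begin{lem}\label{L4}
If $n_k\to\infty$, then
\begin{equation}\label{prof0}
(1-o(1))(a+kf\theta_k)\le h_{n_k}g_k^{-2}\le(1+o(1))(2a+kf\theta_k).
\end{equation}
For all $k\ge2$,
\begin{equation}\label{prof}
g_k^2\asymp\frac{h_{n_k}}{a+kf\theta_k},\qquad g_k^2\lesssim\frac h{p_k}\lesssim\frac1{kN}.
\end{equation}
\end{lem}

\noindent{\bf Proof.}
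Put $B=8\gamma$. We use Lemma \ref{L3} with $A=2B+1$. If $k>N/2$ or $K\le k(\log k)^{B+2}$, then $\theta_k\to1$ and (\ref{loc2}) applies. So (\ref{prof0}) follows from (\ref{eq}) and (\ref{p1}). We may therefore assume that $2k\le j_*:=\lfloor K(\log K)^{-B-1}\rfloor$. For $2\le j\le K$ define
\[
\alpha_j=p_1^{[1,j]}=\sum_{i=1}^jz_i^{-2},\qquad
\omega_j=p_2^{[1,j]}-p_1^{[1,j]}=\sum_{i=2}^j(z_i-z_1)^{-2}-a .
\]
Both increase with $j$, and
\begin{equation}\label{al}
a\le\alpha_j\le2a+\omega_j.
\end{equation}
We derive a recursion for $\omega_j$. Let $j\le j_*$ be large, $L=(\log j)^B$ and $j'=\lceil jL\rceil\le K/2$. Here $h_j\sim\log j$.
\medskip

\noindent{\it Step 1.} We claim that for $j/L\le l\le j-j/L$
\begin{equation}\label{aff}
\alpha_j+(l-1)\omega_j=h_jg_l^{-2}(1+O(\varepsilon_j)).
\end{equation}
Let $\Phi(i)=\sum_{j'<s\le\min(i+K,N)}(z_s-z_i)^{-2}$. By concavity and (\ref{incr}),
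\[
p_l^{[1,j]}\le\alpha_j+(l-1)\omega_j\le\alpha_{j'}+(l-1)\omega_{j'}=p_l^{[1,j']}+\sum_{i=1}^{l-1}(\Phi(i)-\Phi(1)).
\]
By (\ref{loc}) both pressures are equal to the right side of (\ref{aff}). It remains to bound the sum. For $i<l$,
\[
\Phi(i)-\Phi(1)\le2(z_l-z_1)\sum_{s>j'}(z_s-z_l)^{-3}+\sum_{K+1<s\le\min(K+l,N)}(z_s-z_l)^{-2}.
\]
By (\ref{har}) we have $z_l-z_1\lesssim lg_l(\log l)^\gamma$, and $z_s-z_l\gtrsim g_l\sqrt{sl}\,(\log s)^{-\gamma}$ for $s>j'$. Hence the sum over $i$ is at most $Cg_l^{-2}(l/j')^{1/2}(\log j')^{4\gamma}\lesssim g_l^{-2}$. This proves (\ref{aff}).
\medskip

\noindent{\it Step 2.} By (\ref{har}), for $2\le l\le j$,
\[
g_j(\log j)^{-\gamma}\lesssim g_l\lesssim g_j\sqrt{j/l}\,(\log j)^\gamma .
\]
So the indices not covered by (\ref{aff}) make up a fraction $O(L^{-1/2}(\log j)^{2\gamma})=O(\varepsilon_j)$ of $z_j-z_1=\sum_{l=2}^jg_l$.

The affine function $w(x)=\alpha_j+x\omega_j$ is positive on $[0,j-1]$, since $w(l-1)\ge p_l^{[1,j]}$. For such a function $w^{-1/2}$ is monotone, and an end piece of relative length $\epsilon$ carries a fraction $O(\sqrt\epsilon)$ of its integral. Therefore
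\[
z_j-z_1=(1+O(\varepsilon_j))\sqrt{h_j}\int_0^{j-1}\frac{dx}{\sqrt{w(x)}}
=\frac{2j\sqrt{h_j}\,(1+O(\varepsilon_j))}{\sqrt{\alpha_j}+\sqrt{\alpha_j+(j-1)\omega_j}} .
\]
The square of the denominator is $(j-1)\omega_j+O(\alpha_j+\sqrt{j\alpha_j|\omega_j|})$. Using $\sqrt{j\alpha_j|\omega_j|}\le j|\omega_j|h_j^{-1/2}+\alpha_jh_j^{1/2}$ and (\ref{al}), we get
\begin{equation}\label{ode}
\omega_j-\omega_{j-1}=(z_j-z_1)^{-2}=\frac{\omega_j}{4jh_j}+O\Big(\frac{|\omega_j|}{jh_j^{3/2}}+\frac a{j^2h_j^{1/2}}\Big).
\end{equation}

\noindent{\it Step 3.} We find $\omega_{j_*}$. By (\ref{force}),
\[
f-\omega_{j_*}=\sum_{j_*<s\le\min(K+1,N)}(z_s-z_1)^{-2}.
\]
Let $l=\lfloor j_*/2\rfloor$. For these $s$ and $1\le i<l$, the interval $[i+1,s]$ is counted in $p_l$ but not in $p_l^{[1,2l-1]}$. By (\ref{loc}), (\ref{eq}) and (\ref{p1}),
\[
0\le(l-1)(f-\omega_{j_*})\le p_l-p_l^{[1,2l-1]}\lesssim\varepsilon_l\,p_l\le\varepsilon_l(2a+lf).
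\]
Also $h_{j_*}=h(1+O(\varepsilon_l))$. In terms of $\tilde\omega_j=\omega_jh_j^{-1/4}$, equation (\ref{ode}) reads
\[
\tilde\omega_{j-1}=\tilde\omega_j\big(1+O(j^{-1}h_j^{-3/2})\big)+O\big(aj^{-2}h_j^{-3/4}\big).
\]
We iterate downwards from $j_*$. Since $\sum_{j<i\le K}i^{-1}h_i^{-3/2}\lesssim h_j^{-1/2}$, we obtain
\[
\omega_j=f\theta_j\big(1+O(h_j^{-1/2})\big)+O\big(aj^{-1}h_j^{-1/2}\big).
\]
Now (\ref{aff}) with $l=k$ and $j=2k$, together with (\ref{al}), gives (\ref{prof0}).

By (\ref{har}), $g_k\asymp g_{k+1}$ for $k\ge2$. This extends the order given by (\ref{prof0}) to bounded $n_k$, and proves the first relation in (\ref{prof}). Next,
\[
\frac{h_{n_k}}{a+kf\theta_k}\le\frac h{a+kf}\le\frac{2h}{p_k}.
\]
Finally, $p_k\ge kp_N/(2N)$ for $k\ge2$ by (\ref{eq}), and $p_N\ge hN^2/8$ by (\ref{vir}). \hfill$\Box$

\subsection*{Fluctuations.}

Put $\hat g_k=g_{\max(k,2)}$. By (\ref{har}) and (\ref{prof}), $\hat g_k\lesssim g_k$ and $\hat g_k\lesssim N^{-1/2}$.

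\begin{lem}\label{L5}
For all $k$ we have $\sigma_k^2\asymp\hat g_k^3$, and hence $\sigma_k\lesssim N^{-1/4}g_k$. Moreover,
\begin{equation}\label{S}
\sum_I\sigma_I^4g_I^{-5}\lesssim1 .
\end{equation}
If $n_k\to\infty$, then $\sigma_k^2\sim\kappa_Kg_k^3/(2\beta)$.
\end{lem}

\noindent{\bf Proof.}
Since $\D(v)\ge\sum_kv_k^2/g_k^3$, we have $2\beta\sigma_I^2\le\sum_{k\in I}g_k^3$. Since $v_1=-\sum_{k\ge2}v_k$ on $T$, also $2\beta\sigma_1^2\le\sum_{k\ge2}g_k^3$. If $a\ge f\theta_2$, then $g_1\asymp g_2$ by (\ref{prof}). Otherwise (\ref{prof}) gives $g_k^2\lesssim g_2^2h_k/k$ for $k\geq2$. In both cases $\sigma_1^2\lesssim g_2^3$.

For the lower bounds take $v_k=1$, $v_{k-1}=-1$ and all other entries zero, where $k\ge2$. By (\ref{har}) and (\ref{tail}), $\D(v)\lesssim g_k^{-3}$. Here, and below, we use that an interval containing $1$ is either $\{1\}$ or contains $2$.

Treating the index $1$ separately, we now have $\sigma_I^2\lesssim\sum_{k\in I}\hat g_k^3$. So $\sigma_I^4\lesssim g_I\sum_{k\in I}\hat g_k^5$, and by (\ref{tail})
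\[
\sum_I\sigma_I^4g_I^{-5}\lesssim\sum_k\hat g_k^5\sum_{I\ni k}g_I^{-4}\lesssim\sum_k\hat g_k\le2 .
\]

For the last claim we may assume that $K\to K_0\in\mathbb N\cup\{\infty\}$, so that $\kappa_K\to\kappa_{K_0}$. Let $S(x)\ge1$ be the sum in the definition of $\kappa_{K_0}$; it is integrable. For $v\in\ell^2(\mathbb Z)$ with Fourier series $\hat v$ put
\[
\D_0(v)=\sum_{r\le K_0}r^{-3}\sum_{i\in\mathbb Z}(v_{i+1}+\dots+v_{i+r})^2=\frac1{2\pi}\int_{-\pi}^\pi S|\hat v|^2 .
\]
By the Cauchy--Schwarz inequality, the maximum of $v_0^2/\D_0(v)$ is $\kappa_{K_0}$, attained at $\hat v=1/S$. Trigonometric polynomials vanishing at $0$ are dense in $L^2(S\,dx)$. So this maximum is approached by finitely supported $v$ with zero sum. If such a $v$ is centred at $k$, then $g_k^3\D(v)\to\D_0(v)$ by (\ref{flat}) and (\ref{tail}). This gives the lower bound.

For the upper bound, normalize the maximizers in (\ref{sig}) by $g_k^3\D(v)=1$, centre them at $k$, and take a pointwise limit along a subsequence. By (\ref{flat}) and Fatou's lemma the limit lies in $\ell^2$ and has $\D_0\le1$. Hence its $v_0^2$ is at most $\kappa_{K_0}$. \hfill$\Box$
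\medskip

We use three standard facts about log-concave distributions.

(i) Their linear images are log-concave (Pr\'ekopa's theorem; see \cite{BL}).

(ii) If $Z$ is real and log-concave, then $\|Z\|_4\le C\|Z\|_1$ (Borell's lemma \cite{Bo}).

(iii) If $X$ has density proportional to $e^{-W}$ on an open convex set and $W''>0$, then $\Var(\ell\cdot X)\le\E\langle W''(X)^{-1}\ell,\ell\rangle$ (the Brascamp--Lieb inequality \cite{BL}; see also \cite{BoL}).
\medskip

\noindent{\bf Proof of Theorem \ref{T3}.}
Let $0<\tau\le1$ and $|s|\le c_0N^{1/4}$, where $c_0$ is a small constant. Consider on the simplex the density proportional to $e^{-W}$, where
\[
W(x)=U(x)/\tau-s\,\ell\cdot x/\sigma(\ell).
\]
In this proof expectations refer to this density, and $m=\E X$. The density vanishes to infinite order at the boundary, so we can integrate by parts.

Let $\ell'\in\mathbb R^N$, and choose $u\in T$ so that $\ell'\cdot v=2\beta\sum_Iu_Iv_I/g_I^3$ for all $v\in T$. Then $2\beta\D(u)=\sigma^2(\ell')$. By the Cauchy--Schwarz inequality, for $v\in T$,
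\[
(\ell'\cdot v)^2\le\langle W''(x)v,v\rangle\cdot2\beta\sum_I\frac{u_I^2}{g_I^3}\Big(\frac{x_I}{g_I}\Big)^3 .
\]
The ratio $x_I/g_I$ is a convex combination of the ratios $x_k/g_k$. So (iii) and Jensen's inequality give
\begin{equation}\label{up}
\Var(\ell'\cdot X)\le\sigma^2(\ell')\max_k\E(X_k/g_k)^3 .
\end{equation}
Integration by parts gives $\E[(\nabla W\cdot u)\,\ell'\cdot(X-m)]=\ell'\cdot u$ and $\E(\nabla W\cdot u)^2=\E\langle W''u,u\rangle$. For $\tau=1$ this yields the Cram\'er--Rao bound
\begin{equation}\label{low}
\Var(\ell'\cdot X)\ge\sigma^2(\ell')\big/\max_k\E(g_k/X_k)^3 .
\end{equation}

Assume for the moment that
\begin{equation}\label{boot}
1/2\le m_k/g_k\le2\qquad\text{for all }k.
\end{equation}
By (ii) and (\ref{up}), $\|X_I-m_I\|_4\lesssim\sigma_I$ for all $I$.

We also need negative moments. Let $\chi$ be the density of $X_k$. It is unimodal, and $\sigma_k=o(m_k)$. So by Chebyshev's inequality $\chi$ is non-decreasing on $(0,3m_k/4]$. In particular $\chi(x_0)\le4/m_k$ for $x_0=m_k/2$. The function $W-\beta/x_k$ is convex, so $e^{\beta/x}\chi(x)$ is log-concave by Pr\'ekopa's theorem. Comparing its logarithm with the tangent at $x_0$, we get for $0<y<1$
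\[
\chi(yx_0)\le\chi(x_0)\exp\Big(-\frac{\beta(1-y)^2}{yx_0}\Big)\le\frac4{m_k}\,e^{-\beta(1-y)^2/y}.
\]
Hence $\E(m_k/X_k)^6\lesssim1$, and by Jensen's inequality $\E(m_I/X_I)^6\lesssim1$. Therefore
\begin{equation}\label{rem}
0\le\E X_I^{-2}-m_I^{-2}=\E\frac{(X_I-m_I)^2(2X_I+m_I)}{X_I^2m_I^3}\lesssim\frac{\sigma_I^2}{g_I^4}.
\end{equation}

For $v\in T$ we have $\E\nabla W\cdot v=0$ and $\nabla U(g)\cdot v=0$. Thus
\begin{equation}\label{ibp}
\beta\sum_I\big(g_I^{-2}-\E X_I^{-2}\big)v_I=\tau s\,\ell\cdot v/\sigma(\ell).
\end{equation}
Take $v=m-g$. By (\ref{boot}), (\ref{ibp}), (\ref{rem}) and (\ref{S}),
\[
\D(v)\lesssim\sum_I(g_I^{-2}-m_I^{-2})v_I\lesssim\sum_I\frac{\sigma_I^2|v_I|}{g_I^4}+|s|\sqrt{\D(v)}\lesssim(1+|s|)\sqrt{\D(v)}.
\]
Consequently
\begin{equation}\label{mean}
|\ell'\cdot(m-g)|\lesssim(1+|s|)\,\sigma(\ell'),\qquad|m_k/g_k-1|\lesssim(1+|s|)N^{-1/4}.
\end{equation}
For small $c_0$ and large $N$, we have shown that (\ref{boot}) implies $|m_k/g_k-1|\le1/4$ for all $k$. For fixed $N$ and $s$ the vector $m$ is continuous in $\tau$ and tends to $g$ as $\tau\to0$. Hence (\ref{boot}) and (\ref{mean}) hold for all $\tau\le1$.

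Let $\tau=1$. We have $|y^{\pm3}-1\mp3(y-1)|\lesssim(y-1)^2(y+y^{-3})$ for $y>0$. With $y=X_k/m_k$ this gives $\E(X_k/m_k)^{\pm3}=1+O(\sigma_k^2/g_k^2)$. So (\ref{up}) and (\ref{low}) yield
\begin{equation}\label{var}
\Big|\frac{\Var(\ell\cdot X)}{\sigma^2(\ell)}-1\Big|\lesssim\max_k\Big(\frac{|m_k-g_k|}{g_k}+\frac{\sigma_k^2}{g_k^2}\Big)\lesssim(1+|s|)N^{-1/4}.
\end{equation}
At $s=0$, (\ref{mean}) and (\ref{var}) are the stated estimates. The ratio in (\ref{var}) is the second derivative in $s$ of the logarithm of the Laplace transform of $(\ell\cdot X-\E\,\ell\cdot X)/\sigma(\ell)$ under the original Gibbs measure. So this logarithm converges to $s^2/2$ for every $s$, which proves the normal limit. \hfill$\Box$
\medskip

Theorem \ref{T3}, Lemma \ref{L5} and (\ref{prof}) give (\ref{R1}) and the first part of (\ref{R2}). It suffices to prove the remaining statements of Theorem \ref{T1} with $g_k$ in place of $\E X_k$. (In part (c), note that $1-\E X_1=\sum_{k\ge2}\E X_k$.)

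\subsection*{Subcritical and supercritical phases.}

Put $u=p_1/(hN^2)$, so that $p_N\sim hN^2(u+4\varphi)$. For $n_k\ge\epsilon N$ we have $g_k\sim\sqrt{h/p_k}$ by (\ref{loc2}). For all $k\ge2$ we have $g_k\lesssim\sqrt{h/p_k}\lesssim\sqrt{hN/(kp_N)}$. So the indices with $n_k<\epsilon N$ contribute a fraction $O(\sqrt\epsilon)$ to each of the two sums below. Letting $\epsilon\to0$, we get
\begin{equation}\label{len}
1-g_1=\sum_{k\ge2}g_k\sim\sum_{k\ge2}\sqrt{\frac h{p_k}}\sim\frac2{\sqrt u+\sqrt{u+4\varphi}} .
\end{equation}
By (\ref{p1}), $ug_1^2\le1/N$. Pass to a subsequence along which $\varphi$, $u$ and $g_1$ converge in $[0,\infty]$. Then $g_1\to0$ or $u\to0$. In the first case (\ref{len}) gives $\lim\varphi\le1$ and $\sqrt u\to1-\lim\varphi$. In the second it gives $\lim\varphi\ge1$ and $1-g_1\sim\varphi^{-1/2}$. Thus in all cases
\begin{equation}\label{u}
u=(1-\varphi)_+^2+o(1),\qquad1-g_1\sim\min(1,\varphi^{-1/2}).
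\end{equation}

Note that $\theta_k\to1$ if $k\ge\epsilon N$. Suppose that $n_k\ge\delta N$ or $\varphi\le1-\delta$. Then (\ref{u}) shows that $p_N/p_k$ is bounded and that $\beta p_k\sim\lambda+kF\theta_k$. By (\ref{loc2}), $g_k\sim\mu_k$ if $n_k\to\infty$. This completes (\ref{R2}). If $\varphi\le1-\delta$, then $f=o(p_1)$, so $a\asymp p_1\asymp\lambda$ by (\ref{p1}). Together with (\ref{prof}) this proves (a).

If $\varphi\ge1+\delta$, then $\lambda=0$, and $a$ is bounded by (\ref{u}), while $kf\theta_k\ge N$. So (\ref{u}), (\ref{prof0}) and (\ref{prof}) prove (c).

\subsection*{Critical phase.}

We compute the derivative of $g_1$ with respect to the force. Let $c_{ij}=|z_i-z_j|^{-3}$ for $0<|i-j|\le K$, and $c_{ij}=0$ otherwise. Put $(\Delta w)_i=\sum_jc_{ij}(w_j-w_i)$ for $0<i<N$. Equation (\ref{force}) says that $\Delta z=f$, and differentiating it gives $\Delta\,\partial_fz=-1/2$. Hence $V=z+2f\partial_fz$ is harmonic, with $V_0=0$ and $V_N=1$, and
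\begin{equation}\label{der}
2f\,\partial_fg_1=V_1-g_1 .
\end{equation}
By the maximum principle, $0\le V\le1$ and $\partial_fg_1>0$.

For any fixed $\delta$ and large $N$, parts (a) and (c) give $g_1<b$ at $\varphi=1-\delta$ and $g_1>b$ at $\varphi=1+\delta$. We \emph{define} $F_*$ as the unique force at which $g_1=b$. Then $F_*\sim F_{cr}$.

If $\delta\le|\varphi-1|$ and $1/2\le\varphi\le2$, then $|t|\asymp1/b$, and (\ref{R3}) follows from (a) and (c). So let $|\varphi-1|\le\delta$, where $\delta$ is a small absolute constant. With $y=b/g_1$, formulas (\ref{der}) and (\ref{prof}) become
\begin{equation}\label{prof2}
\frac{dg_1}{dt}\asymp b\,(V_1-g_1),\qquad g_k^2\asymp\frac{b^2h_{n_k}}{y^2+kh_k^{1/4}}\quad(k\ge2).
\end{equation}

The increments of $V$ minimize $\D(v)$ subject to $\sum_kv_k=1$. The minimum is the effective conductance $\Ca=\sum_jc_{0j}V_j$. For $j\ge2$ we have $c_{0j}\le c_{1j}$. By harmonicity at $1$ and (\ref{tail}), $\sum_jc_{1j}V_j=V_1\sum_jc_{1j}\lesssim V_1g_2^{-3}$. Therefore
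\begin{equation}\label{cond}
V_1g_1^{-3}\le\Ca\lesssim V_1g_2^{-3}.
\end{equation}

\noindent{\it The case $t\ge0$.} Here $y\le1$, so $\sum_{k\ge2}g_k^3\lesssim g_2^3$ by (\ref{prof2}). By the Cauchy--Schwarz inequality and (\ref{cond}),
\[
(1-V_1)^2\le\Ca\sum_{k\ge2}g_k^3\lesssim V_1 .
\]
Thus $V_1\asymp1$. Since $g_1\le\delta$ by (\ref{u}), we get $dg_1/dt\asymp b$ for small $\delta$. This proves (\ref{R3}) for $t\ge0$.
\medskip

\noindent{\it The case $t\le0$.} Here $y\ge1$ and $g_1\asymp g_2$. Put $M=\lceil y^2h_y^{-1/4}\rceil$, so that $h_M\asymp h_y$ and $Mh_M^{1/4}\asymp y^2$. By (\ref{u}),
\begin{equation}\label{ymax}
y^2\le b^2p_1\le2\delta^2Nh^{1/4}.
\end{equation}
Hence $M\le N/12$ for small $\delta$. Let $\bar g_k^2=b^2h_k/(y^2+kh_k^{1/4})$. Then $g_k\lesssim\bar g_k$ for all $k$, and $g_k\asymp\bar g_k$ for $k\le N/2$. We claim that
\begin{equation}\label{cond2}
\Ca\asymp\frac{h_M}{M\bar g_M^3}.
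\end{equation}

For the upper bound, let $v=1/M$ on $(2M,3M]$ and $v=0$ elsewhere. At most $3M$ intervals of a given length $r$ meet the support. If $r\le M$, they have $v_I\le r/M$ and $g_I\gtrsim r\bar g_M$. If $r>M$, they have $v_I\le1$ and contain at least $r/4$ indices from $[M,\min(4r,N/2)]$, so that $g_I\gtrsim\bar g_M\sqrt{rM}$. Summing over $r\le K$ gives $\D(v)\lesssim h_M/(M\bar g_M^3)$.

For the lower bound, let $v$ be arbitrary, $J$ an interval of length $n$, and $r\le\min(K,\sqrt n)$. All but at most $2r$ points of $J$ lie in exactly $r$ intervals $I\subset J$ of length $r$, and the others lie in fewer. Hence
\[
v_J^2\le\frac{2n}{r^2}\sum_{I\subset J,\ |I|=r}v_I^2+4r\sum_{k\in J}v_k^2 .
\]
Dividing by $r$ and summing over $r$, we get $h_nv_J^2\lesssim n\sum_{I\subset J}v_I^2|I|^{-3}$. Split $[1,N]$ into the blocks $[2^i,2^{i+1})$, merging the last two. On each block $\bar g_k$ and $h_k$ vary by bounded factors. So for $\sum_kv_k=1$ the Cauchy--Schwarz inequality gives
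\[
1\lesssim\D(v)\sum_k\frac{\bar g_k^3}{h_k}\lesssim\D(v)\Big(Mg_1^3h_M^{1/2}+b^3\sum_{k>M}\frac{h_k^{1/8}}{k^{3/2}}\Big)\lesssim\D(v)\,\frac{M\bar g_M^3}{h_M},
\]
where we used $\bar g_M\asymp g_1h_M^{1/2}$. This proves (\ref{cond2}).

By (\ref{cond}) and (\ref{cond2}), $V_1\asymp M^{-1}h_M^{-1/2}\asymp y^{-2}h_y^{-1/4}$. By (\ref{ymax}), $V_1/g_1\gtrsim1/\delta$, so $V_1-g_1\asymp V_1$ for small $\delta$. Then (\ref{prof2}) gives $-dy/dt\asymp h_y^{-1/4}$. Integrating from $t=0$, where $y=1$, we obtain $1+|t|\asymp yh_y^{1/4}$. This is (\ref{R3}) for $t\le0$.
\medskip

Finally, let $K$ be fixed and $F=F_*$. Then $g_k\asymp(kN)^{-1/2}$ and $p_1\asymp f\asymp N$. By (\ref{cac}) and the Cauchy--Schwarz inequality, the variation of $g$ over the range of summation in (\ref{cac}) is $O(g_k)$. Covering $[1,N]$ by such ranges at geometric distances from the two ends, we get
\[
\sum_k|g_k-g_{k+1}|\lesssim N^{-1/2}+N^{-1}\log N .
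\]
For $n_k\ge K$ the ratio $p_k/h$ is a weighted average of the numbers $(g_I/|I|)^{-2}$, $I\ni k$. So $\sqrt{h/p_k}$ lies between the smallest and the largest $g_l$ with $|l-k|<K$. Therefore
\[
1=\sum_k\sqrt{h/p_k}+O(N^{-1/2})=\varphi^{-1/2}+O(N^{-1/2}),
\]
and $F_*=F_{cr}+O(\sqrt N)$. This completes the proof of Theorem \ref{T1}. \hfill$\Box$

\subsection*{Nearest neighbours: proof of Theorem \ref{T2}.}

For $K=1$ we have $g_k=p_k^{-1/2}$ and $\sigma_k^2=d_k(1-d_k/D)$, where $d_k=g_k^3/(2\beta)$ and $D=\sum_kd_k$. We first improve the error terms of Theorem \ref{T3} to
\begin{equation}\label{sharp}
\E X_k=g_k+O(\Lambda\hat g_k^2),\qquad\Var X_k=\sigma_k^2(1+O(\Lambda g_2)),\qquad\Lambda=\log(eg_2/g_N).
\end{equation}
Let $m_k=\E X_k$, and write $\E X_k^{-2}-g_k^{-2}=-2(m_k-g_k)g_k^{-3}+e_k$. As in (\ref{rem}), $0\le e_k\lesssim\sigma_k^2/g_k^4\lesssim1/\hat g_k$. By (\ref{ibp}) with $s=0$, the quantity $(m_k-g_k)/d_k-\beta e_k$ does not depend on $k$. Since $\sum_k(m_k-g_k)=0$,
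\begin{equation}\label{shift}
m_k-g_k=\beta\sigma_k^2e_k-\beta\,\frac{d_k}D\sum_{l\ne k}d_le_l .
\end{equation}
The first term is $O(\hat g_k^2)$, and so is the term $l=1$ when $k\geq 2$.

Put $M=\min(N,p_2/f)\ge1$. Then $p_l\asymp p_2(1+l/M)$ for $l\ge2$. Hence $D\gtrsim Mg_2^3$, and $\sum_{l\ge2}d_le_l\lesssim\sum_{l\ge2}g_l^2\lesssim M\Lambda g_2^2$. Moreover,
\begin{equation}\label{dD}
d_k/D\lesssim\hat g_k^3/(Mg_2^3).
\end{equation}
For $k=1$ this is trivial if $M<2$, and it follows from $p_1\ge p_2/2$ if $M\ge2$. So the remaining terms of (\ref{shift}) add up to $O(\Lambda\hat g_k^2)$. Together with (\ref{var}) this proves (\ref{sharp}).

(a) Here $N(1-\varphi)^2\asymp\xi^2$. Recall that $u=p_1/N^2$. Since $\sum_kp_k^{-1/2}=1$, the integral
\[
P=\int_0^N(p_1+xf)^{-1/2}dx=\frac2{\sqrt u+\sqrt{u+4\varphi}}
\]
lies in $[1-g_1,1]$. Solving for $u$ gives $\sqrt u=1/P-\varphi P\ge1-\varphi$. Thus $g_1\le1/(N(1-\varphi))$, and
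\[
\sqrt u=1-\varphi+O(g_1)=(1-\varphi)(1+O(\xi^{-2})).
\]
It follows that $g_k=\mu_k(1+O(\xi^{-2}))$, that $M\gtrsim\xi^2$, and that $\Lambda g_2\lesssim\xi^{-2}$. Now (\ref{sharp}) and (\ref{dD}) give (a).

In the other two cases $\Lambda g_2\lesssim\rho$. Put $\nu_N=p_1/f$. Then $g_k=(f(\nu_N+k-1))^{-1/2}$, and the condition $\sum_kg_k=1$ reads
\begin{equation}\label{hur}
\sum_{k=0}^{N-1}(\nu_N+k)^{-1/2}-2\sqrt N=\xi .
\end{equation}

(b) As a function of $\nu_N$ the left side of (\ref{hur}) is decreasing. It equals $\zeta(\frac12,\nu_N)+O(N^{-1/2})$, uniformly for bounded $\nu_N$. The function $\zeta(\frac12,\cdot)$ has a negative derivative and maps $(0,\infty)$ onto $\mathbb R$. Hence $\nu_N=\nu+O(N^{-1/2})$. Also $f=4N(1+O(N^{-1/2}))$ and $2\beta f^{3/2}D=\zeta(\frac32,\nu)+O(N^{-1/2})$. So (\ref{sharp}) gives (b).

(c) The terms of (\ref{hur}) with $k\ge1$ add up to less than $2\sqrt N$, so $\nu_N\le\xi^{-2}$. Therefore
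\[
\sqrt f\,(1-g_1)=2\sqrt N+\zeta(\tfrac12)+O(\rho'),\qquad2\beta f^{3/2}(D-d_1)=\zeta(\tfrac32)+O(\rho'),
\]
and $d_1/D=1+O(\xi^{-3})$. Since $\sigma_1^2=(D-d_1)d_1/D$, (\ref{sharp}) gives (c). \hfill$\Box$

\end{document}
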